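\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The price of relevance: minimax sup-norm inference for the covariance operators of discretely observed functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For completely observed curves, sup-norm tests for a relevant difference between two covariance operators detect deviations of order $n^{-1/2}$, just as tests for exact equality do. We determine what is possible if each of $n$ dependent curves on $[0,1]^d$, with paths of H\"older smoothness $\theta$, is recorded with noise at $m\ge2$ random points. The minimax rate for estimating the covariance in the sup-norm is
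\[
n^{-1/2}+\Big(\frac{\log n}{nm}\Big)^{\theta/(2\theta+d)}+(nm^2)^{-\theta/(2\theta+d)}\log n ,
\]
so its exponent is that of a function of $d$, not $2d$, variables. The same rate governs tests for equality, even if no smoothness is assumed under the null hypothesis. Relevant hypotheses can be harder by a power of $n$. We find their separation rate, without logarithmic g(ap), for every $m$ and every pair of smoothness levels under the null and the alternative. The results extend to the change point problem.
\end{abstract}

Keywords: covariance operator, functional time series, sparse designs, relevant hypotheses, minimax rates, sup-norm, two sample problems, change point problems
\\
AMS Subject Classification: 62G10, 62G20, 62M10, 62R10

\section{Introduction}

Much of functional data analysis deals with the covariance operator of a random curve. One wants to estimate it, to compare it between populations, and to check whether it is stable over time \citep[see][]{HK12,HE15}. Two covariance functions $C_1$ and $C_2$ can be compared through the \emph{classical} hypotheses
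\begin{equation}\label{class}
H_0: C_1=C_2\qquad\text{versus}\qquad H_1: C_1\ne C_2 .
\end{equation}
Exact equality is seldom plausible, and \cite{DK22} therefore study the \emph{relevant} hypotheses
\begin{equation}\label{rel}
H_0: \|C_1-C_2\|_\infty\le\Delta\qquad\text{versus}\qquad H_1:\|C_1-C_2\|_\infty>\Delta ,
\end{equation}
where the sup-norm gives the threshold $\Delta>0$ a direct meaning. They assume that the paths are H\"older continuous and completely observed. In this setting their bootstrap tests work on the scale $n^{-1/2}$ for both problems, so that neither the threshold nor the choice of the sup-norm has a cost in terms of rates.

Recorded data consist of finitely many noisy values per curve. In this paper we ask how well a covariance can be estimated, and how small a classical or relevant difference can be detected, from such data. We observe $n$ curves on $[0,1]^d$ with paths of smoothness $\theta>0$, each at $m\ge2$ random points. We answer these questions up to constant factors, for all $m$, $d$ and $\theta$.

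First, the minimax rate of estimation in the sup-norm is
\begin{equation}\label{rate}
r=r_{n,m}(\theta)=n^{-1/2}+\Big(\frac{\log n}{nm}\Big)^{\frac{\theta}{2\theta+d}}+(nm^2)^{-\frac{\theta}{2\theta+d}}\log n .
\end{equation}
For sparse designs this is faster, by a power of $n$, than the rate obtained by smoothing products of observations with one bandwidth. No smoothness of the mean is needed.

Second, $r$ is also the minimax separation rate for \eqref{class}. It is attained by a test whose level does not depend on any smoothness assumption.

Third, this is no longer true for \eqref{rel}. Suppose that a test has to keep its level for paths of smoothness $\theta_0\in[0,\theta]$ and should have power for paths of smoothness $\theta$. For $\theta\le1$, the range considered by \cite{DK22}, the minimax separation rate is
\[
r+(nm^2)^{-\frac{b}{2b+d}},\qquad b=\max\{\theta_0,\theta/2\} .
\]
Theorem \ref{thm:rel} covers all $\theta$. If the level is to hold without smoothness, the dimension $d$ in the exponent is thus replaced by $2d$. Table \ref{tab} gives examples. The loss comes from the sup-norm: relevant hypotheses in the $L^2$-norm can be tested at the rate $n^{-1/2}$ with two observations per curve, provided that $\theta>d/2$.

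\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
 & $\theta=1/2$ & $\theta=1$ & $\theta=2$\\ \hline
estimation; classical test with any $\theta_0$ & $n^{-1/4}\log n$ & $n^{-1/3}\log n$ & $n^{-2/5}\log n$\\
relevant test with $\theta_0=\theta$ & $n^{-1/4}\log n$ & $n^{-1/3}\log n$ & $n^{-2/5}\log n$\\
relevant test with $\theta_0=0$ & $n^{-1/6}$ & $n^{-1/4}$ & $n^{-1/4}$
\end{tabular}
\caption{\it Minimax rates in the sup-norm for $d=1$ and bounded $m$.}\label{tab}
\end{table}

The reason for the difference is the following. Smooth paths make the covariance smooth in both arguments at once, so it can be recovered from few coefficients. The kernel that does this takes both signs. This is harmless if $C_1=C_2$. The inequality $|C_1-C_2|\le\Delta$, however, gives a sharp bound only for averages with non-negative weights, and these do not benefit from the product structure.

Section \ref{sec2} introduces the model and proves the optimality of an explicit estimator. Section \ref{sec3} treats the two sample problem, first for classical and then for relevant hypotheses. Section \ref{sec4} turns to change points, and Section \ref{sec5} lists what remains open. All proofs are in Section \ref{sec6}.

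\subsection{Related literature}

For random designs the standard covariance estimator smooths products of observations from the same curve \citep{YMW05,HMW06}. Its uniform rates were found by \cite{LH10} and \cite{ZW16}. For $d=1$, bounded $m$ and a twice differentiable covariance they obtain $(\log n/n)^{1/3}$. These bounds do not improve if the paths themselves are twice differentiable, in which case \eqref{rate} is $n^{-2/5}\log n$.

The observation that smooth paths put the covariance in a tensor product space, and that this gives a univariate exponent, is due to \cite{CY10}. It was developed further by \cite{WWZ22} and \cite{GS26}, while \cite{YY26} obtain a bivariate minimax rate for classes without product structure. These results concern integrated errors. The closest result in the sup-norm is that of \cite{BH24}, who find the minimax rate when all curves are observed on a common grid. There the bandwidth cannot be smaller than the mesh, which makes the products of two errors negligible. For sparse random designs these products dominate. We are not aware of earlier matching upper and lower bounds in the sup-norm for such designs.

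Classical tests for covariance operators were proposed by \cite{PKM10} and \cite{FSHK13}, among others. Relevant hypotheses for functional time series are studied by \cite{DKA20}, \cite{DKV20} and \cite{DK22}, and for partially observed curves by \cite{BK26}. \cite{KMWB25} quantify the cost of a tolerance in Gaussian sequence and related models. For a regression function of smoothness at most one, one-sided tests in the sup-norm attain the rate of tests for equality and need no smoothness under the null hypothesis \citep{DS01}. Our results show that covariances behave differently.

We use three classical devices: hyperbolic cross approximation (\citealp{Sm63}; see \citealp{Ne00}, for its use in statistics), the choice of a test statistic on one part of the sample \citep{Cox75}, and truncated second moments of likelihood ratios \citep{IS03}.

\section{Discretely observed $C(T)$-valued random variables}\label{sec2}

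Let $T=[0,1]^d$. For $\theta>0$ and $k=\lceil\theta\rceil-1$, the H\"older norm $\|f\|_{(\theta)}$ is the maximum of the sup-norms of all derivatives of order at most $k$, plus the largest H\"older constant with exponent $\theta-k$ of the derivatives of order $k$. We put $\|f\|_{(0)}=\|f\|_\infty$. We write $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ for norms and inner products of functions on $T$ or $T^2$, and $\|\cdot\|_{L^p}$ for norms of random variables. Further, $(u\otimes v)(s,t)=u(s)v(t)$, and $C[\psi]=\la C,\psi\ra$ for functions on $T^2$. The observations are
\begin{equation}\label{model}
Y_{ip}=X_i(\tau_{ip})+\varepsilon_{ip},\qquad i=1,\dots,n,\quad p=1,\dots,m,
\end{equation}
where $m\ge2$. Fix $L\ge1$ and $q>4$.

\begin{assumption}\label{ass}
The curves are $X_i=\mu+\eta_i$, where $\mu\in C(T)$ and $(\eta_i)_{i\in\mathbb Z}$ is a centred, strictly stationary sequence in $C(T)$.
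\begin{enumerate}
\item[(A1)] $\|\mu\|_\infty\le L$ and $\E\|\eta_1\|_{(\theta)}^q\le L^q$.
\item[(A2)] $\sum_{k\ge1}\varphi(k)^{1/2}\le L$, where $\varphi(k)$ is the supremum of $|\PP(G\mid F)-\PP(G)|$ over $F\in\sigma(\eta_i:i\le0)$ with $\PP(F)>0$ and $G\in\sigma(\eta_i:i\ge k)$.
\item[(A3)] The pairs $(\tau_{ip},\varepsilon_{ip})$ are i.i.d.\ and independent of the curves. The points $\tau_{ip}$ are uniform on $T$, $\E[\varepsilon_{ip}\mid\tau_{ip}]=0$ and $\E[|\varepsilon_{ip}|^q\mid\tau_{ip}]\le L^q$.
\end{enumerate}
\end{assumption}

Let $\cP(\theta)$ be the set of laws of the data under Assumption \ref{ass}, and let $C(s,t)=\E[\eta_1(s)\eta_1(t)]$. The class $\cP(0)$ contains all others and asks for no smoothness beyond continuity.

Throughout, $\theta>0$ is fixed and $q>4+2d/\theta$. The letter $c$ denotes positive constants that depend only on the fixed parameters, and never on $n$ or $m$. We write $x\asymp y$ if $y/c\le x\le cy$. All statements hold for $n\ge n_0$, with $n_0$ independent of $m$. For the lower bounds we assume that $L$ exceeds a constant depending on the other fixed parameters.

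For a bounded function $\psi$ on $T^2$ we estimate $C[\psi]$ by
\begin{equation}\label{Chat}
\begin{split}
\hat C[\psi]={}&\frac1{nm(m-1)}\sum_{i}\sum_{p\ne p'}Y_{ip}Y_{ip'}\psi(\tau_{ip},\tau_{ip'})\\
&-\frac1{(nm)^2}\sum_{i,i'}\sum_{p,p'}Y_{ip}Y_{i'p'}\psi(\tau_{ip},\tau_{i'p'}) .
\end{split}
\end{equation}
Partition $T$ into dyadic cubes of side $2^{-j}$, and let $I_j(s)$ be the cube containing $s$. Let $V_j$ be the space of functions that are polynomials of degree less than $\theta$ on each cube. Let $u_j^s\in V_j$ be its reproducing kernel, so that $\la f,u_j^s\ra$ is the value at $s$ of the orthogonal projection of $f$ onto $V_j$. For $\theta\le1$ this is the uniform density on $I_j(s)$. Put $\delta_0^s=u_0^s$ and $\delta_j^s=u_j^s-u_{j-1}^s$. With $r$ from \eqref{rate}, define
\[
J=\Big\lceil\frac1\theta\log_2\frac1r\Big\rceil,\qquad N=\Big\lceil\frac1\theta\log_2\frac{\log n}r\Big\rceil,
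\]
and let $\cH=\{(j,j'):0\le j,j'\le J,\ j+j'\le N\}$. The estimator is
\begin{equation}\label{est}
\hat C(s,t)=\hat C[\psi^{s,t}],\qquad \psi^{s,t}=\sum_{(j,j')\in\cH}\delta_j^s\otimes\delta_{j'}^t .
\end{equation}
If $m$ exceeds $m^*=\lceil n^{d/(2\theta)}\log n\rceil$, only $m^*$ observations of each curve are used in \eqref{est}.

\begin{theorem}\label{thm:est}
The estimator \eqref{est} satisfies
\[
\sup_{\cP(\theta)}\E\|\hat C-C\|_\infty\le c\,r_{n,m}(\theta).
\]
Conversely, every estimator $\check C$ satisfies $\sup_{\cP(\theta)}\E\|\check C-C\|_\infty\ge r_{n,m}(\theta)/c$, even for independent curves with known mean and standard normal errors.
\end{theorem}

There are three regimes. The last term in \eqref{rate} dominates for $m\le(\log n)^{1+d/\theta}$. For larger $m$ the middle term takes over, which is the usual sup-norm rate for a regression function of $d$ variables and $nm$ observations. The rate $n^{-1/2}$ of completely observed curves is attainable if and only if $m$ is at least of order $n^{d/(2\theta)}\log n$.

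\begin{remark}
The upper bound also holds if the design has an unknown density $\pi\ge1/L$ with $\|\pi\|_{(\theta)}\le L$. The proof then applies to the curves $\pi X_i$ and shows that \eqref{est} estimates $(\pi\otimes\pi)C$ at the rate $r$. By \eqref{Zbound} below, applied to the data $Y_{ip}=1$, the function $\hat\pi(s)=(nm)^{-1}\sum_{i,p}u_J^s(\tau_{ip})$ estimates $\pi$ at the same rate. It remains to truncate $\hat\pi$ to $[1/L,L]$ and to divide by $\hat\pi\otimes\hat\pi$.
\end{remark}

\section{The two sample problem}\label{sec3}

Consider two independent samples of the form \eqref{model}, with laws $P_1,P_2$ and covariances $C_1,C_2$, and put $D=C_1-C_2$. For $\Delta\ge0$, $0\le\theta_0\le\theta$ and $\rho>0$ we test
\begin{align*}
H_0&:\quad P_1,P_2\in\cP(\theta_0),\quad \|D\|_\infty\le\Delta,\\
H_1(\rho)&:\quad P_1,P_2\in\cP(\theta),\quad\ \|D\|_\infty\ge\Delta+\rho .
\end{align*}
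Fix $\alpha\in(0,1/2)$. The \emph{minimax separation} $\rho^*(\Delta,\theta_0,\theta)$ is the infimum of all $\rho$ for which some test has error probabilities at most $\alpha$, uniformly over $H_0$ and over $H_1(\rho)$.

All our tests have two stages. From the first $\lfloor n/3\rfloor$ curves of each sample we compute $\hat D=\hat C_1-\hat C_2$ by \eqref{est}. We then choose, in a measurable way, a point $(\hat s,\hat t)$ with $|\hat D(\hat s,\hat t)|\ge\|\hat D\|_\infty-r$. From the last $\lfloor n/3\rfloor$ curves we compute the estimators \eqref{Chat}, now denoted by $\tilde C_1,\tilde C_2$ and $\tilde D=\tilde C_1-\tilde C_2$, and from these a statistic $S(s,t)$. We reject if
\begin{equation}\label{test}
S(\hat s,\hat t)>\Delta+c_\alpha\rho ,
\end{equation}
where $\rho$ is the rate in question and $c_\alpha$ is a sufficiently large constant.

\subsection{Classical hypotheses}

If $D=0$, then $D[\psi]=0$ for every kernel $\psi$, so there is no bias under the null hypothesis. We take
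\begin{equation}\label{Sclass}
S(s,t)=\begin{cases}|\tilde D[\psi^{s,t}]|&\text{if }\sqrt n\,r>\log n,\\ |\tilde D[u_J^s\otimes u_J^t]|&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:class}
For every $\theta_0\in[0,\theta]$,
\[
\rho^*(0,\theta_0,\theta)\asymp r_{n,m}(\theta).
\]
The rate is attained by the test \eqref{test} with $\rho=r$ and the statistic \eqref{Sclass}.
\end{theorem}

\subsection{Relevant hypotheses}

Put $\bar\theta=\min\{\theta,1\}$, $a=\max\{\theta_0,\bar\theta\}$, $b=\max\{\theta_0,\bar\theta/2\}$ and
\begin{equation}\label{rho}
\rho=r_{n,m}(\theta)+(nm)^{-\frac a{2a+d}}+(nm^2)^{-\frac b{2b+d}} .
\end{equation}
For $\theta\le1$ the middle term can be dropped. If $\theta_0=\theta$, then $\rho\asymp r$ and we use the statistic \eqref{Sclass}.

Let $\theta_0<\theta$. Put $\sigma=\bar\theta$ if $\theta_0<1$ and $\sigma=\theta$ otherwise, so that $\sigma>\theta_0$ and $\sigma\ge a$. In the second stage we form the kernels $u_j^s,\delta_j^s$ with polynomials of degree less than $\sigma$. In particular, $u_j^s$ is a probability density if $\theta_0<1$. Define
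\[
H=\Big\lceil\frac1a\log_2\frac1\rho\Big\rceil,\qquad l=\Big\lceil\frac1{2b}\log_2\frac1\rho\Big\rceil .
\]
Since $b\le a\le2b$, we have $l\le H\le2l$. Fix $\kappa\in(\theta_0/\sigma,1)$. For $l<j\le H$ put $i(j)=\lceil\kappa(2l-j)\rceil\le l$ and $g_j^s=u_l^s-u_{i(j)}^s$. The statistic is
\begin{equation}\label{Srel}
S(s,t)=|\tilde D[\chi^{s,t}]|-W(s)-W(t),
\end{equation}
where, with a constant $c_0$ specified in the proof,
\begin{align*}
\chi^{s,t}&=u_l^s\otimes u_l^t+\sum_{j=l+1}^H\big(\delta_j^s\otimes u_{i(j)}^t+u_{i(j)}^s\otimes\delta_j^t\big),\\
W(s)&=c_0\sum_{\nu=1}^2\sum_{j=l+1}^H2^{-j\theta_0}\,\big|\tilde C_\nu[g_j^s\otimes g_j^s]\big|^{1/2}.
\end{align*}
If $\theta_0\le\bar\theta/2$, then $l=H$, the sums are empty, and $S$ is a local average. Otherwise $\chi^{s,t}$ omits some terms of $u_H^s\otimes u_H^t$. Because covariances are positive semidefinite, the omitted terms are bounded by variances at coarser scales, and $W$ estimates this bound from the data.

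\begin{theorem}\label{thm:rel}
For every $\Delta>0$ and $\theta_0\in[0,\theta]$,
\[
\rho^*(\Delta,\theta_0,\theta)\asymp r_{n,m}(\theta)+(nm)^{-\frac a{2a+d}}+(nm^2)^{-\frac b{2b+d}},
\]
and the rate is attained by the test \eqref{test} just described. For $\theta_0=0$ the lower bound remains true if the errors in each sample are known to be normal and independent of the design, with an unknown variance.
\end{theorem}

Consider bounded $m$ and $\theta\le1$. Then the exponent is $\theta_0/(2\theta_0+d)$ for all $\theta\in[\theta_0,2\theta_0]$. In this range a smoother alternative gives no gain in the exponent, in contrast to Theorem \ref{thm:class}. For $\theta_0\le\theta/2$ the exponent is $\theta/(2\theta+2d)$, and the smoothness assumed under the null hypothesis is of no use. For $\theta>1$ and $\theta_0<1$ the rate does not improve further with $\theta$, because the maximum of $|D|$ may lie on the boundary of $T^2$.

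The $L^2$-norm behaves differently.

\begin{prop}\label{prop:L2}
Let $\Delta>0$. There is a test with level $\alpha$ for all $P_1,P_2\in\cP(0)$ with $\|D\|_2\le\Delta$, and with power at least $1-\alpha$ for all $P_1,P_2\in\cP(\theta)$ with $\|D\|_2\ge\Delta+c(n^{-1/2}+r^2)$. For $\theta>d/2$ this separation is of order $n^{-1/2}$ for every $m\ge2$.
\end{prop}

\section{Detecting changes in the covariance operator}\label{sec4}

We now observe one series of the form \eqref{model}, whose covariance may change at an unknown time.

\begin{assumption}\label{ass:cp}
For a known $\vartheta\in(0,1/2]$ and an unknown $s^*\in[\vartheta,1-\vartheta]$, the observations with $i\le\lfloor s^*n\rfloor$ have a law $P_1$, and the remaining ones a law $P_2$, as in Assumption \ref{ass}. The pairs $(\tau_{ip},\varepsilon_{ip})$ are independent of each other and of all curves. The $\varphi$-mixing coefficients of the whole sequence of curves, maximised over the split point, satisfy (A2).
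\end{assumption}

The hypotheses and the minimax separation are defined as in Section \ref{sec3}, with error probabilities controlled uniformly in $s^*$.

\begin{theorem}\label{thm:cp}
Under Assumption \ref{ass:cp} the minimax separation is of order \eqref{rate} for $\Delta=0$ and of order \eqref{rho} for $\Delta>0$. The rates are attained by applying the tests of Section \ref{sec3} to the first and the last $\lfloor\vartheta n/2\rfloor$ curves.
\end{theorem}

\section{Concluding remarks}\label{sec5}

Our results determine rates and not constants. The procedures use the smoothness parameters, and the critical values depend on $L$. We have not proved the validity of a bootstrap calibration, we do not treat adaptation to $\theta$, and we report no simulations. The tests assume a known design distribution.

The lower bound for the last term in \eqref{rho} uses that the error variance is unknown. If it is known, the squares $Y_{ip}^2$ carry information about the diagonal of $C$, and through positive semidefiniteness about its other values. We do not know the separation rate for \eqref{rel} in that case.

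\section{Appendix: Proofs of main results}\label{sec6}

\subsection{Auxiliary results}

\paragraph{Kernels.} By scaling and Taylor's formula, for $0\le\sigma'\le\lceil\theta\rceil$,
\begin{equation}\label{K}
|u_j^s|\le c\,2^{jd}\mathbf 1_{I_j(s)},\qquad |f(s)-\la f,u_j^s\ra|\le c\,2^{-j\sigma'}\|f\|_{(\sigma')} .
\end{equation}
Hence $\|\delta_j^s\|_1\le c$, $\|\delta_j^s\|_2\le c2^{jd/2}$ and $|\la f,\delta_j^s\ra|\le c2^{-j\sigma'}\|f\|_{(\sigma')}$. For fixed $s$ the functions $\delta_j^s$, $j\ge0$, are orthogonal. Since a polynomial of bounded degree is controlled by finitely many of its values, there are sets $G_j\subset T$ of at most $c2^{jd}$ points with
\begin{equation}\label{grid}
\|F\|_\infty\le c\max_{G_j\times G_{j'}}|F|\qquad\text{for all }F\in V_j\otimes V_{j'},
\end{equation}
and similarly for $V_j$. The definitions of $r$, $J$ and $N$ give $J\le N\le c\log n$, $N-J\le c\log\log n$ and
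\begin{equation}\label{levels}
2^{-J\theta}+N2^{-N\theta}\le cr,\qquad \frac{2^{Jd}\log n}{nm}\le cr^2,\qquad \frac{2^{Nd}\log^2n}{nm^2}\le cr^2 .
\end{equation}

\paragraph{Moment inequalities.} Let $\xi_i\in\R^M$ be finitely many independent centred random vectors. Theorem I of \cite{Tr16}, applied to diagonal matrices, states that
\begin{equation}\label{max}
\begin{split}
\Big\|\max_k\Big|\sum_i\xi_{ik}\Big|\Big\|_{L^2}\le{}& c\Big(\log(2M)\max_k\sum_i\E\xi_{ik}^2\Big)^{1/2}\\
&+c\log(2M)\Big\|\max_{i,k}|\xi_{ik}|\Big\|_{L^2}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:mix}
Under (A2), for $2\le p\le q$ and every measurable $g$ with $g(\eta_1)\in L^p$,
\[
\Big\|\frac1n\sum_{i=1}^n\big(g(\eta_i)-\E g(\eta_i)\big)\Big\|_{L^p}\le cn^{-1/2}\|g(\eta_1)\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Let $g_i=g(\eta_i)-\E g(\eta_i)$ and $\mathcal F_i=\sigma(\eta_j:j\le i)$, and put $\varphi(0)=1$. By \citet[Theorem 2.2]{Se68}, $\|\E[g_k\mid\mathcal F_0]\|_{L^p}\le2\varphi(k)^{1-1/p}\|g_0\|_{L^p}$. Thus $g_i=\sum_{k\ge0}d_{ik}$ in $L^p$, where $d_{ik}=\E[g_i\mid\mathcal F_{i-k}]-\E[g_i\mid\mathcal F_{i-k-1}]$ and $\|d_{ik}\|_{L^p}\le4\varphi(k)^{1/2}\|g_0\|_{L^p}$. For fixed $k$ these are martingale differences in $i$. Apply Burkholder's inequality and sum over $k$.
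\end{proof}

\paragraph{A decomposition.} Let $\cX$ be the $\sigma$-field generated by the curves, and put
\[
U_{ip}(u)=Y_{ip}u(\tau_{ip})-\la X_i,u\ra,\qquad R_i=1+\|\eta_i\|_\infty .
\]
Given $\cX$, the $U_{ip}$ are independent and centred, and $\E[U_{ip}(u)^2\mid\cX]\le cR_i^2\|u\|_2^2$. Insert $Y_{ip}u(\tau_{ip})=\la\mu,u\ra+\la\eta_i,u\ra+U_{ip}(u)$ into \eqref{Chat}. The terms containing $\la\mu,u\ra$ or $\la\mu,v\ra$ cancel, and we obtain
\begin{equation}\label{dec}
(\hat C-C)[u\otimes v]=A[u\otimes v]+B[u\otimes v]+B[v\otimes u]+Q[u\otimes v]-Z(u)Z(v),
\end{equation}
where
\begin{align*}
A[u\otimes v]&=\frac1n\sum_i\la\eta_i,u\ra\la\eta_i,v\ra-C[u\otimes v],\\
B[u\otimes v]&=\frac1{nm}\sum_{i,p}\la\eta_i,u\ra U_{ip}(v),\\
Q&=\frac1n\sum_iQ_i,\qquad Q_i[u\otimes v]=\frac1{m(m-1)}\sum_{p\ne p'}U_{ip}(u)U_{ip'}(v),\\
Z(u)&=\frac1n\sum_i\la\eta_i,u\ra+\frac1{nm}\sum_{i,p}U_{ip}(u).
\end{align*}
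We extend $A$, $B$ and $Q_i$ linearly to finite sums $\psi$ of tensors. Given $\cX$, the $Q_i[\psi]$ are independent and centred. The summand with index $(p,p')$ is the degenerate part, in the Hoeffding decomposition, of $Y_{ip}Y_{ip'}\psi(\tau_{ip},\tau_{ip'})$. Summands with different sets $\{p,p'\}$ are uncorrelated. Therefore
\begin{equation}\label{varQ}
\E\big[Q_i[\psi]^2\mid\cX\big]\le cR_i^4\|\psi\|_2^2/m^2 .
\end{equation}

\begin{lemma}\label{lem:one}
Put $\omega(u)=\|\la\eta_1,u\ra\|_{L^4}+m^{-1/2}\|u\|_2$. For every law in $\cP(0)$ and all bounded $u,v$,
\[
\E\big|(\hat C-C)[u\otimes v]\big|\le cn^{-1/2}\omega(u)\omega(v).
\]
\end{lemma}

\begin{proof}
We bound the terms in \eqref{dec}. For $A$ use Lemma \ref{lem:mix} with $p=2$, and for $Q$ use \eqref{varQ}. Conditioning on $\cX$ gives
\[
\E B[u\otimes v]^2\le\frac c{nm}\E[\la\eta_1,u\ra^2R_1^2]\,\|v\|_2^2\le\frac cn\,\omega(u)^2\omega(v)^2 .
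\]
In the same way, $\|Z(u)\|_{L^2}\le cn^{-1/2}\omega(u)$.
\end{proof}

With $w_j=1+2^{jd/2}m^{-1/2}$, we have $\omega(u_j^s)+\omega(\delta_j^s)\le cw_j$ on $\cP(0)$.

\subsection{Proof of Theorem \ref{thm:est}: upper bound}

For $m\ge m^*$ we have $r_{n,m}\asymp r_{n,m^*}\asymp n^{-1/2}$, so we may assume that $m\le m^*$. Then $r\le c(nm)^{-\theta/(2\theta+d)}\log n$. Since $2/q<\theta/(2\theta+d)$, it follows that
\begin{equation}\label{room}
(nm)^{2/q}\,r\log^5n\le c .
\end{equation}
Let $Y^*=\max_{i,p}(1+\|\eta_i\|_{(\theta)}+|\varepsilon_{ip}|)$, so that $\|Y^*\|_{L^q}\le c(nm)^{1/q}$. All grids $G_j$ below have at most $n^c$ points.

\emph{Bias.} By \eqref{K}, $C(s,t)=\sum_{j,j'\ge0}C[\delta_j^s\otimes\delta_{j'}^t]$, and the terms are bounded by $c2^{-(j+j')\theta}$. Summing over the complement of $\cH$ and using \eqref{levels} gives
\begin{equation}\label{bias}
\sup_{s,t}|C(s,t)-C[\psi^{s,t}]|\le c(2^{-J\theta}+N2^{-N\theta})\le cr .
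\end{equation}

\emph{The term $A$.} By \eqref{grid} and Lemma \ref{lem:mix} with $p=q/2$,
\[
\E\sup_{s,t}|A[\delta_j^s\otimes\delta_{j'}^t]|\le cn^{-1/2}2^{(j+j')(2d/q-\theta)} .
\]
The sum over all $j,j'$ is at most $cn^{-1/2}$.

\emph{The term $B$.} We have $|U_{ip}(\delta_{j'}^t)|\le cY^*2^{j'd}$. Apply \eqref{max} conditionally on $\cX$, with summands indexed by $(i,p)$. This gives
\[
\E\sup_{s,t}|B[\delta_j^s\otimes\delta_{j'}^t]|\le c2^{-j\theta}\Big\{\Big(\frac{2^{j'd}\log n}{nm}\Big)^{1/2}+(nm)^{2/q}\,\frac{2^{j'd}\log n}{nm}\Big\}.
\]
By \eqref{levels} and \eqref{room}, the sum over $\cH$ is at most $cr$. The second $B$-term in \eqref{dec} is symmetric to this one.

\emph{The term $Z$.} Apply the argument for $A$ to the first sum in $Z$, and the argument for $B$ to the second. This gives
\begin{equation}\label{Zbound}
\sum_{j\le J}\Big\|\sup_s|Z(\delta_j^s)|\Big\|_{L^2}\le cr .
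\end{equation}
The last term in \eqref{dec} therefore contributes at most $cr^2$.

\emph{The term $Q$.} A summation over the blocks would lose a factor $(\log n)^{1/2}$, so we treat $\psi^{s,t}$ as a whole. By orthogonality,
\[
\|\psi^{s,t}\|_2^2\le c\sum_\cH2^{(j+j')d}\le cN2^{Nd}.
\]
Apply \eqref{grid}, and then \eqref{max} conditionally on $\cX$, with summands indexed by $i$. By \eqref{varQ} and \eqref{levels},
\begin{equation}\label{Qsup}
\E\sup_{s,t}|Q[\psi^{s,t}]|\le cr+\frac{c\log n}n\Big\|\max_i\sup_{s,t}|Q_i[\psi^{s,t}]|\Big\|_{L^2}.
\end{equation}
Let $n_i(I)$ be the number of design points of curve $i$ in a set $I$ of volume $|I|$. Let $\Gamma$ be the maximum of $1$ and all ratios $n_i(I)/(1+m|I|)$, where $I$ is a dyadic cube of side at least $2^{-J}$. Each ratio $\xi$ satisfies $\E e^\xi\le e^2$ by the binomial moment generating function, and there are at most $n^c$ of them. Hence $\|\Gamma\|_{L^p}\le c\log n$ for each fixed $p$. By \eqref{K},
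\[
\frac1m\sum_p|U_{ip}(\delta_j^s)|\le cY^*\Gamma\,(1+2^{jd}/m),
\]
and consequently
\[
|Q_i[\psi^{s,t}]|\le c(Y^*\Gamma)^2\sum_\cH(1+2^{jd}/m)(1+2^{j'd}/m).
\]
By \eqref{levels}, each of the at most $c\log^2n$ summands is bounded by $cnr^2$. As $q>4$, H\"older's inequality gives $\|(Y^*\Gamma)^2\|_{L^2}\le c(nm)^{2/q}\log^2n$. The last term in \eqref{Qsup} is thus at most $c(nm)^{2/q}r^2\log^5n$, which is at most $cr$ by \eqref{room}. \qed

\subsection{Proof of Theorem \ref{thm:est}: lower bound}

\begin{lemma}\label{lem:mixture}
Let $\PP_0,\dots,\PP_M$, $M\ge2$, be probability measures that agree on a $\sigma$-field $\mathcal G$. Assume that the densities $\ell_k=d\PP_k/d\PP_0$, $k\ge1$, are conditionally independent given $\mathcal G$ under $\PP_0$, and that $\KL(\PP_k,\PP_0)\le\gamma\log M$. Then the total variation distance between $M^{-1}\sum_{k\ge1}\PP_k$ and $\PP_0$ is at most $M^{-1/4}+2\gamma+2/\log M$.
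\end{lemma}

\begin{proof}
Put $\ell_k'=\ell_k\mathbf 1\{\ell_k\le\sqrt M\}$. Since $\E_k(\log\ell_k)_+\le\KL(\PP_k,\PP_0)+1$, Markov's inequality gives
\[
\E_0(\ell_k-\ell_k')=\PP_k(\ell_k>\sqrt M)\le2\gamma+2/\log M=:\gamma'.
\]
The variables $\ell_k'-\E_0[\ell_k'\mid\mathcal G]$ are uncorrelated and have second moments at most $\sqrt M$. As $\E_0[\ell_k\mid\mathcal G]=1$, we obtain $\E_0|M^{-1}\sum_k\ell_k-1|\le M^{-1/4}+2\gamma'$.
\end{proof}

\begin{prop}\label{prop:lower}
For every $\beta>0$ there are $c_\beta>0$ and laws $P^{(0)},\dots,P^{(M)}$ with the following properties. The curves are i.i.d.\ and centred, $\|\eta_1\|_{(\theta)}$ is bounded by a constant depending only on $d$ and $\theta$, and the errors are standard normal. The covariances satisfy
\[
\sup_{s,t}\big(C^{(k)}(s,t)-C^{(0)}(s,t)\big)\ge c_\beta r,\qquad k=1,\dots,M .
\]
The total variation distance between $M^{-1}\sum_{k\ge1}P^{(k)}$ and $P^{(0)}$ is at most $\beta$.
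\end{prop}

This implies the lower bound. Indeed, take $\beta=1/2$. If an estimator $\check C$ had risk at most $c_\beta r/10$, the test that rejects for $\|\check C-C^{(0)}\|_\infty>c_\beta r/2$ would have both error probabilities at most $1/5$, which is impossible.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
It suffices to treat the largest of the three terms in \eqref{rate}. Let $\epsilon\in(0,1)$ be small, depending on $\beta$. Fix $\Lambda\in C^\infty(\R^d)$ with $0\le\Lambda\le1$, which equals $1$ on $[-1/2,1/2]^d$ and vanishes outside $(-1,1)^d$.

\emph{First term.} Take $M=1$ and constant curves with a symmetric law on $\{-1,0,1\}$. Let them be non-zero with probability $1/2$ under $P^{(0)}$ and $1/2+\epsilon n^{-1/2}$ under $P^{(1)}$. The divergence is at most $4\epsilon^2$, and Pinsker's inequality applies.

\emph{Second term.} Let $h=(\log n/(nm))^{1/(2\theta+d)}$, and choose $M\asymp h^{-d}$ disjoint cubes of side $2h$ with centres $x_k$. With a random sign $\zeta$, let $\eta=\zeta$ under $P^{(0)}$ and
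\[
\eta=\zeta\{1+\epsilon h^\theta\Lambda((\cdot-x_k)/h)\}
\]
under $P^{(k)}$. The covariance at $(x_k,x_k)$ increases by at least $2\epsilon h^\theta$. Revealing the signs can only increase the total variation distance. Given the signs and the design, the likelihood ratios depend on disjoint sets of errors. The divergences are at most $c\epsilon^2nmh^{2\theta+d}\le c\epsilon^2\log M$, so Lemma \ref{lem:mixture} applies.

\emph{Third term.} If this term is the largest, then $m\le(\log n)^{1+d/\theta}$. Let $K$ be the least integer with $2^{3K(2\theta+d)}\ge nm^2$, so that $K\asymp\log n$. Group the dyadic cubes of side $2^{1-K}$ into $M=2^{(K-1)d-1}$ pairs, with centres $x_k$ and $y_k$. For $K\le j\le2K$ put
\[
f_{kj}=\epsilon2^{-j\theta}\Lambda(2^j(\cdot-x_k)),\qquad f'_{kj}=\epsilon2^{-(3K-j)\theta}\Lambda(2^{3K-j}(\cdot-y_k)),
\]
and let
\[
\eta=\sum_{k,j}(\xi_{kj}f_{kj}+\xi'_{kj}f'_{kj}).
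\]
Under $P^{(0)}$ all coefficients are independent random signs. Under $P^{(k)}$ we set $\xi'_{kj}=\xi_{kj}$ for this $k$ and all $j$, and change nothing else.

The derivatives of order $e$ of the bumps of width $2^{-j}$ are bounded by $c2^{j(e-\theta)}$. For non-integer $\theta$, splitting the sum at $2^{-j}\asymp|s-t|$ bounds the H\"older constant. For integer $\theta$, the derivatives of order $\theta$ of different bumps are non-zero on disjoint sets, because $\Lambda$ is constant on $[-1/2,1/2]^d$. Thus $\|\eta\|_{(\theta)}\le c$ in both cases.

With $F_k=\sum_jf_{kj}\otimes f'_{kj}\ge0$ we have $(C^{(k)}-C^{(0)})(s,t)=F_k(s,t)+F_k(t,s)$. Moreover,
\[
F_k(x_k,y_k)=\epsilon^2(K+1)2^{-3K\theta}\asymp\epsilon^2(nm^2)^{-\theta/(2\theta+d)}\log n .
\]
The supports of the summands $j$ and $j'$ of $F_k$ overlap in a set of volume at most $c2^{-(3K+|j-j'|)d}$. Hence
\begin{equation}\label{Fk}
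\|F_k\|_2^2\le c\epsilon^4K2^{-3K(2\theta+d)}\le c\epsilon^4K/(nm^2).
\end{equation}

Given the design, the observations in different pairs of cubes are independent, and $P^{(k)}$ differs from $P^{(0)}$ only in the $k$th pair. The likelihood ratios are therefore conditionally independent. To bound the divergence, fix $k$, one curve and its design. Let $n'$ and $n''$ be the numbers of design points in the two cubes. Let $\mathbf f_j,\mathbf f'_j\in\R^{n'+n''}$ be the values of $f_{kj},f'_{kj}$ at these points. These two vectors have disjoint supports. The observed vector is standard normal noise plus $\mathbf v=\sum_j(\xi_j\mathbf f_j+\xi_j'\mathbf f_j')$. For all coefficients in $[-1,1]$ and large $n$, the Euclidean norm satisfies $|\mathbf v|^2\le cm2^{-2K\theta}\le1$.

Put $\Phi(\mathbf y)=\exp(\mathbf v^\top\mathbf y-|\mathbf v|^2/2)$. The densities $p_0,p_1$ of the observed vector with respect to the standard normal law are the expectations of $\Phi$ under the two laws of the signs. Jensen's inequality gives $p_0\ge e^{-1/2}$. We pass from $p_0$ to $p_1$ by making the pairs $(\xi_j,\xi'_j)$ equal, one at a time. The law of an equal pair has density $1+\xi_j\xi_j'$ with respect to that of an independent pair. Step $j$ therefore adds an average, over the other signs, of
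\[
\frac14\int_{[-1,1]^2}\frac{\partial^2\Phi}{\partial\xi_j\,\partial\xi_j'}\,d\xi_j\,d\xi_j',\qquad
\frac{\partial^2\Phi}{\partial\xi_j\,\partial\xi_j'}=\mathbf f_j^\top(\mathbf y-\mathbf v)\;\mathbf f_j'^\top(\mathbf y-\mathbf v)\,\Phi .
\]
For standard normal $\mathbf z$, the squared $L^2$-norm of this derivative equals
\[
e^{|\mathbf v|^2}\,\E\big[(\mathbf f_j^\top(\mathbf z+\mathbf v))^2(\mathbf f_j'^\top(\mathbf z+\mathbf v))^2\big]\le4e\,|\mathbf f_j|^2|\mathbf f_j'|^2 .
\]
The divergence is at most $\E[(p_1-p_0)^2(\mathbf z)/p_0(\mathbf z)]$. Since all vectors have non-negative entries, this is bounded by
\[
c\Big(\sum_j|\mathbf f_j||\mathbf f'_j|\Big)^2\le c\Big(\sum_{p\ne p'}F_k(\tau_p,\tau_{p'})\Big)^2\le c\,n'n''\sum_{p\ne p'}F_k(\tau_p,\tau_{p'})^2 .
\]
Given that $\tau_p$ and $\tau_{p'}$ lie in the first and the second cube, the expectation of $n'n''$ is at most $(1+m2^{(1-K)d})^2\le4$. We sum over the curves and use \eqref{Fk} to obtain
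\[
\KL(P^{(k)},P^{(0)})\le cnm^2\|F_k\|_2^2\le c\epsilon^4\log M .
\]
Lemma \ref{lem:mixture} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}

We start with a lemma that also serves for Theorem \ref{thm:rel}.

\begin{lemma}\label{lem:two}
Let $\rho\ge r$. Assume that, for all $s,t\in T$,
\begin{enumerate}
\item[(i)] $\E(S(s,t)-\Delta)_+\le c\rho$ under $H_0$;
\item[(ii)] $\E(|D(s,t)|-S(s,t))_+\le c\rho$ whenever $P_1,P_2\in\cP(\theta)$.
\end{enumerate}
If $c_\alpha$ is large enough, the test \eqref{test} has error probabilities at most $\alpha$ on $H_0$ and on $H_1(2c_\alpha\rho)$.
\end{lemma}

\begin{proof}
The joint law of the data used in the two stages is within total variation distance $2\varphi(\lfloor n/3\rfloor)\le cn^{-2}$ of the product of its marginals. We may therefore treat the stages as independent. The level then follows from (i) and Markov's inequality. Under the alternative,
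\[
\|D\|_\infty-S(\hat s,\hat t)\le2\|\hat D-D\|_\infty+r+\big(|D(\hat s,\hat t)|-S(\hat s,\hat t)\big)_+ .
\]
By Theorem \ref{thm:est} and (ii), the right-hand side has expectation at most $c\rho$. Apply Markov's inequality again.
\end{proof}

\emph{Upper bound.} Let $\psi$ be the kernel in \eqref{Sclass}. We claim that
\begin{equation}\label{noise}
\E|\tilde D[\psi]-D[\psi]|\le cr\qquad\text{for all }P_1,P_2\in\cP(0).
\end{equation}
If $\sqrt n\,r\le\log n$, then Lemma \ref{lem:one} and \eqref{levels} give the bound
\[
cn^{-1/2}w_J^2\le cn^{-1/2}+c\sqrt n\,r^2/\log n\le cr .
\]
Otherwise write $\psi^{s,t}=\sum_{j\le J}\delta_j^s\otimes u_{e(j)}^t$, where $e(j)=\min\{J,N-j\}$. Lemma \ref{lem:one} gives the bound
\[
\frac c{\sqrt n}\sum_{j\le J}w_jw_{e(j)}\le c\Big\{\frac{\log n}{\sqrt n}+\frac{(N-J+1)2^{Jd/2}}{\sqrt{nm}}+\frac{2^{Nd/2}\log n}{m\sqrt n}\Big\}\le cr .
\]
This proves \eqref{noise}. Under $H_0$ we have $D[\psi]=0$, which gives (i). On $\cP(\theta)$ we have $|D[\psi]-D(s,t)|\le cr$ by \eqref{K} and \eqref{bias}, which gives (ii).

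\emph{Lower bound.} We show that $\rho^*(\Delta,\theta_0,\theta)\ge r/c$ for every $\Delta\ge0$. Use Proposition \ref{prop:lower} with $\beta<1-2\alpha$. Give the second sample the law $P^{(0)}$. Generate the first from $P^{(k)}$, and add an independent random constant $\pm\sqrt\Delta$ to each of its curves. This addition does not increase the total variation distance. For $k=0$ we have $D\equiv\Delta$, so $H_0$ holds. For $k\ge1$ we are in $H_1(c_\beta r)$. The two error probabilities of any test therefore sum to at least $1-\beta>2\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:rel}}

\emph{Upper bound.} If $\theta_0=\theta$, both conditions of Lemma \ref{lem:two} follow from \eqref{noise} and the bound $|D[\psi]-D(s,t)|\le cr$.

Let $\theta_0<\theta$. Then \eqref{K} holds for the second stage kernels with $\sigma'=\theta_0$ and with $\sigma'=\sigma$. By the choice of $H$ and $l$,
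\begin{equation}\label{levels2}
2^{-Ha}\le\rho,\qquad 2^{-2lb}\le\rho,\qquad \frac{2^{Hd}}{nm}\le c\rho^2,\qquad \frac{w_l^2}{\sqrt n}\le c\rho .
\end{equation}
Put $D_H=D[u_H^s\otimes u_H^t]$. We have
\begin{equation}\label{DH}
|D_H|\le\Delta+c\rho\ \text{ under }H_0,\qquad |D_H-D(s,t)|\le c\rho\ \text{ on }\cP(\theta).
\end{equation}
For $\theta_0<1$ the first bound holds because the kernel is a probability density. For $\theta_0\ge1$ it follows from \eqref{K}, as $a=\theta_0$. The second bound follows from \eqref{K} and $\sigma\ge a$.

If $l=H$, then $S=|\tilde D[u_H^s\otimes u_H^t]|$. Conditions (i) and (ii) follow from \eqref{DH}, Lemma \ref{lem:one} and \eqref{levels2}.

Let $l<H$, which implies $b=\theta_0>0$. The following three steps hold for laws in $\cP(\theta_0)\cup\cP(\theta)$.

\emph{Step 1: stochastic error.} We have $\omega(\delta_j^s)\le c(2^{-j\theta_0}+2^{jd/2}m^{-1/2})$. By Lemma \ref{lem:one}, $\E|(\tilde D-D)[\chi^{s,t}]|$ is at most a constant times
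\begin{align*}
&\frac{w_l^2}{\sqrt n}+\frac1{\sqrt n}\sum_{j=l+1}^H\big(2^{-j\theta_0}+2^{jd/2}m^{-1/2}\big)w_{i(j)}\\
&\qquad\le c\Big\{\frac{w_l^2}{\sqrt n}+\frac{2^{Hd/2}}{\sqrt{nm}}+\sum_{j=l+1}^H\frac{2^{(j+i(j))d/2}}{m\sqrt n}\Big\}.
\end{align*}
Since $j+i(j)\le2l+1-(1-\kappa)(2l-j)$, the last sum is geometric and at most $c2^{ld}/(m\sqrt n)\le cw_l^2/\sqrt n$. By \eqref{levels2} the total is at most $c\rho$.

\emph{Step 2: omitted terms.} We have the identity
\[
u_H^s\otimes u_H^t-\chi^{s,t}=\sum_{j=l+1}^H\big(\delta_j^s\otimes g_j^t+g_j^s\otimes\delta_j^t\big)+(u_H^s-u_l^s)\otimes(u_H^t-u_l^t).
\]
Choose $c_0$ such that $C[\delta_j^s\otimes\delta_j^s]^{1/2}\le c_02^{-j\theta_0}$ for all laws in $\cP(\theta_0)\cup\cP(\theta)$, which is possible by \eqref{K}. Define $W^\circ$ like $W$, with $C_\nu$ in place of $\tilde C_\nu$. By the Cauchy--Schwarz inequality,
\[
|C_\nu[\delta_j^s\otimes g_j^t]|\le c_02^{-j\theta_0}C_\nu[g_j^t\otimes g_j^t]^{1/2}.
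\]
The last tensor in the identity contributes at most $c2^{-2l\theta_0}\le c\rho$. Hence
\begin{equation}\label{omit}
|D_H-D[\chi^{s,t}]|\le W^\circ(s)+W^\circ(t)+c\rho .
\end{equation}

\emph{Step 3: estimation of the bound.} We have $\omega(g_j^s)\le cw_l$ and $\big||x|^{1/2}-y^{1/2}\big|\le|x-y|^{1/2}$ for $y\ge0$. Lemma \ref{lem:one} and \eqref{levels2} therefore give
\[
\E|W(s)-W^\circ(s)|\le c\sum_{j>l}2^{-j\theta_0}\big(w_l^2/\sqrt n\big)^{1/2}\le c2^{-l\theta_0}\rho^{1/2}\le c\rho .
\]

By Steps 1 and 3, $S(s,t)$ differs in $L^1$ by at most $c\rho$ from
\[
S^\circ=|D[\chi^{s,t}]|-W^\circ(s)-W^\circ(t).
\]
Under $H_0$, \eqref{DH} and \eqref{omit} give $S^\circ\le\Delta+c\rho$, which proves (i). On $\cP(\theta)$ they give $S^\circ\ge|D(s,t)|-2W^\circ(s)-2W^\circ(t)-c\rho$. On this class $C_\nu[g_j^s\otimes g_j^s]^{1/2}\le c2^{-i(j)\sigma}$ by \eqref{K}. Since $\kappa\sigma>\theta_0$,
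\[
W^\circ(s)\le c\sum_{j=l+1}^H2^{-j\theta_0-i(j)\sigma}\le c2^{-2l\theta_0}\sum_{j\le2l}2^{-(2l-j)(\kappa\sigma-\theta_0)}\le c\rho .
\]
This proves (ii).

\medskip
\emph{Lower bound.} The term $r$ was treated in the proof of Theorem \ref{thm:class}. For the other two terms we construct one alternative and two null laws, all with i.i.d.\ curves. For small $x>0$ let
\[
f(t)=\sqrt\Delta\,\Big\{1+x-\frac12\Big(\frac{t_1+\dots+t_d}d\Big)^{\bar\theta}\Big\}.
\]
Then $\|f\|_{(\theta)}\le c$ and $0<f\le\sqrt\Delta(1+x)$. Outside the cube $I=[0,d(4x)^{1/\bar\theta}]^d$ we have $f\le\sqrt\Delta(1-x)$. Under the alternative, the curves of the first sample are $\zeta f$ with a random sign $\zeta$, those of the second sample vanish, and all errors are standard normal. Thus $\|D\|_\infty=\Delta(1+x)^2\ge\Delta+2\Delta x$. Put $\lambda=2d\,4^{1/\bar\theta}$.

\emph{First null law.} Let $h=\lambda x^{1/a}$. Since $a\ge\bar\theta$, we have $\Lambda(\cdot/h)=1$ on $I$. Replace $f$ by $f_0=f-\sqrt\Delta\,x\Lambda(\cdot/h)$. Then $0\le f_0\le\sqrt\Delta$, and $\|f_0\|_{(\theta_0)}\le c+cxh^{-\theta_0}\le c$ because $\theta_0\le a$. So $H_0$ holds. Even if the signs are revealed, the divergence from the alternative is at most
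\[
cnmx^2h^d\le cnmx^{2+d/a}.
\]
For $x=\epsilon(nm)^{-a/(2a+d)}$ with small $\epsilon$, Pinsker's inequality makes the total variation distance smaller than $1-2\alpha$. This gives the second term in \eqref{rho}.

\emph{Second null law.} Let $h=\lambda x^{1/(2b)}$. Since $2b\ge\bar\theta$, we again have $\Lambda(\cdot/h)=1$ on $I$. Put $v=3\Delta x$ and $g=\sqrt v\,\Lambda(\cdot/h)$. Then $\|g\|_{(\theta_0)}\le c\sqrt x\,h^{-\theta_0}\le c$, because $\theta_0\le b$. Leave the first sample as it is under the alternative. In the second sample take curves $\xi g$ with standard normal $\xi$, and normal errors with variance $1-g(\tau_{ip})^2$.

Now $D=f\otimes f-g\otimes g\ge-v\ge-\Delta$. On $I\times I$ we have $D\le\Delta(1+x)^2-3\Delta x\le\Delta$, and elsewhere $D\le\Delta(1-x^2)$. So $H_0$ holds.

Given the design, the observations of one curve in the second sample have the law $N(0,\mathrm{Id}+\Sigma)$, where $\Sigma$ has zero diagonal and off-diagonal entries $g(\tau_p)g(\tau_{p'})$. Under the alternative their law is $N(0,\mathrm{Id})$. The eigenvalues of $\Sigma$ are at least $-v\ge-1/2$, and $y-\log(1+y)\le y^2$ for $y\ge-1/2$. The divergence is therefore at most $\frac12\sum_{p,p'}\Sigma_{pp'}^2$. We take expectations and sum over the curves to obtain the bound
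\[
nm^2\|g\|_2^4\le cnm^2x^2h^{2d}\le cnm^2x^{2+d/b}.
\]
The choice $x=\epsilon(nm^2)^{-b/(2b+d)}$ gives the last term in \eqref{rho}.

\emph{Errors with constant variance.} Only the second null law has a variable error variance. For $\theta_0=0$ we modify it as follows. Let $V_0$ be a centred stationary Gaussian field on $\R^d$ with smooth paths, variance one, and a non-negative covariance that vanishes outside $[-1,1]^d$. Such a field is obtained by convolving white noise with a bump function. In the second sample take the curves
\[
\xi g+(v-g^2)^{1/2}\,V_0(\cdot/h^2),
\]
with $V_0$ independent of $\xi$, and errors with variance $1-v$. The supremum of $|V_0|$ over a unit cube has Gaussian tails. The sup-norm of the new summand thus has $L^q$-norm at most $c(v\log(1/h))^{1/2}\le c$, and the law is in $\cP(0)$. The covariance $C_2$ increases by a function with values in $[0,v]$, so that $-2v\le D\le\Delta$ and $H_0$ still holds. The matrix $\Sigma$ still has zero diagonal and eigenvalues at least $-v$. Its entries change by at most $v$, and only if $\tau_p-\tau_{p'}\in[-h^2,h^2]^d$. This adds at most $cnm^2v^2h^{2d}$ to the divergence, which is of the same order as before. \qed

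\subsection{Proof of Proposition \ref{prop:L2}}

Let $\psi\in V_J\otimes V_J$ be deterministic with $\|\psi\|_2\le1$, and consider \eqref{dec} for a law in $\cP(0)$. We have $|\la\eta_i\otimes\eta_i,\psi\ra|\le R_i^2$ and $\|\int\psi(s,\cdot)\eta_i(s)\,ds\|_2\le R_i$. By Lemma \ref{lem:mix}, conditioning on $\cX$ and \eqref{varQ}, the terms $A$, $B$ and $Q$ have $L^1$-norm at most $cn^{-1/2}$. The last term is bounded by $\sum_kZ(e_k)^2$, where $(e_k)$ is an orthonormal basis of $V_J$. By Lemma \ref{lem:mix} and Bessel's inequality, its expectation is at most $c/n+c2^{Jd}/(nm)\le cr^2$. Hence
\[
\E|(\tilde D-D)[\psi]|\le c(n^{-1/2}+r^2).
\]
Take $\hat\psi=\hat D/\|\hat D\|_2$ from the first stage, with $\hat\psi=0$ if $\hat D=0$. Reject if $\tilde D[\hat\psi]>\Delta+c_\alpha(n^{-1/2}+r^2)$. Under the null hypothesis, $D[\hat\psi]\le\Delta$. Under the alternative, for $\hat D\ne0$,
\[
\|D\|_2-D[\hat\psi]=\frac{\|D\|_2}2\Big\|\frac D{\|D\|_2}-\hat\psi\Big\|_2^2\le\frac{2\|\hat D-D\|_\infty^2}{\Delta},
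\]
and the resulting inequality is obvious for $\hat D=0$. By Theorem \ref{thm:est}, the right-hand side is at most $cr^2$ with probability at least $1-\alpha/3$. We conclude as in Lemma \ref{lem:two}. \qed

\subsection{Proof of Theorem \ref{thm:cp}}

The first and the last $\lfloor\vartheta n/2\rfloor$ curves lie before and after the change point, respectively. The independence of the two samples entered the upper bounds only in the first step of the proof of Lemma \ref{lem:two}. The four blocks of curves used by the two stages are now separated by gaps of length at least $n/c$. Their joint law is therefore within $cn^{-2}$ of the product of the marginals, and that step remains valid. The rates \eqref{rate} and \eqref{rho} change by bounded factors if $n$ is replaced by $\lfloor\vartheta n/2\rfloor$.

For the lower bounds take $s^*=1/2$ and independent segments. The data then form part of a two sample experiment with $n$ curves per sample, so the constructions above apply. \qed

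\end{document}
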